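\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\def\bB{\bar B}
\def\Bone{\mathbf{1}}
\def\HH{\mathcal H}
\def\GG{\mathcal G}
\def\QQ{\mathcal Q}
\def\WW{\mathcal W}
\def\Ass{\mathcal{A}\mathit{ss}}
\def\kk{\Bbbk}
\def\pth#1{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Tensor products of Hirsch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57T30; secondary 16E45, 18M60}

\begin{abstract}
  We show that the tensor product of two arbitrary Hirsch algebras
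  has a natural Hirsch algebra structure, determined up to homotopy
  by the multiplicativity of the shuffle map.
  For associative factors, the product on the bar construction extends to an $A_\infty$-structure.
  Neither result can be made strict: the Hirsch operad has no coassociative diagonal,
  and no operadic formula compatible with the shuffle map gives an associative product.
  This settles two questions of Franz.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring~$R$ with unit.
An augmented differential graded (dg) algebra~$A$ over~$R$ is a \emph{Hirsch algebra}
if its normalized bar construction is equipped with a morphism of dg~coalgebras
$\bB A\otimes\bB A\to\bB A$ for which the empty word~$\Bone$ is a two-sided unit.
Such a product is encoded by a twisting cochain
\begin{equation}
  E\colon\bB A\otimes\bB A\to A,
\end{equation}
that is, by operations~$E_{kl}$ with $k+l$~arguments, where $k,l\ge1$.
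The Hirsch algebra is \emph{associative} if the product on~$\bB A$ is associative,
and of \emph{level~$3$} if $E_{kl}=0$ for~$k>1$ \cite{Kadeishvili}.
Those having both properties are the \emph{homotopy Gerstenhaber algebras}.
They include simplicial cochains and Hochschild cochains \cite{Baues},~\cite{GV}.
More general Hirsch algebras arise from cubical cochains~\cite{KS}.

Franz~\cite[Thms.~1.1,~5.1]{Franz} proved that the tensor product of two level~$3$
Hirsch algebras $A'$ and~$A''$ is a Hirsch algebra for which the shuffle map
\begin{equation}
  \nabla\colon\bB A'\otimes\bB A''\to\bB(A'\otimes A'')
\end{equation}
is multiplicative. We call a Hirsch structure on a tensor product \emph{compatible} if it has this property.
His construction is a morphism $\HH\to\HH_3\otimes\HH_3$ of dg~operads under~$\Ass$,
where $\HH$, $\HH_3$ and~$\Ass$ govern Hirsch algebras, those of level~$3$
and augmented dg~algebras, respectively.
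It cannot be iterated because the result is in general not of level~$3$.
Franz asked whether $\HH$ is a dg~Hopf operad under~$\Ass$, and he rephrased this
as asking whether Hirsch algebras are closed under tensor products \cite[Question~5.5]{Franz}.
He also asked whether $\bB(A'\otimes A'')$ is an $A_\infty$-algebra
for homotopy Gerstenhaber algebras $A'$ and~$A''$ \cite[Question~3.4]{Franz}.

Our first result removes the hypothesis on the level.

\begin{theorem}
  \label{thm:tensor}
  The tensor product of any two Hirsch algebras has a natural compatible Hirsch structure.
  It is given by a morphism $\HH\to\HH\otimes\HH$ of dg~operads under~$\Ass$,
  and it equals Franz's structure if both factors are of level~$3$.
  Any two compatible structures on a finite tensor product of Hirsch algebras are homotopic.
  In particular, the construction is associative and commutative up to homotopy.
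\end{theorem}

The second one answers the question about $A_\infty$-structures. It applies to Franz's own product,
but also to any number of factors and to all associative Hirsch algebras.

\begin{theorem}
  \label{thm:ainfty}
  Let $A_1,\dots,A_r$ be associative Hirsch algebras, and give $A=A_1\otimes\dots\otimes A_r$
  any compatible Hirsch structure. Then the product on~$\bB A$ extends to a strictly unital $A_\infty$-structure
  for which the shuffle map is a strict morphism.
  This structure comes from an action of the cubical Stasheff operad by morphisms of dg~coalgebras.
\end{theorem}

The homotopies in both theorems are unavoidable.
We write $\GG$ for the operad of homotopy Gerstenhaber algebras.

\begin{theorem}
  \label{thm:sharp}
  Assume $R\ne0$.
  \begin{enumerate}
  \item[(i)] No morphism $\HH\to\GG\otimes\GG$ of dg~operads under~$\Ass$
    induces Hirsch structures that are always compatible and associative.
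  \item[(ii)] No morphism $\HH\to\HH\otimes\HH$ of dg~operads under~$\Ass$ is coassociative.
  \end{enumerate}
\end{theorem}

Thus the two formulations of \cite[Question~5.5]{Franz} have opposite answers:
Hirsch algebras are closed under tensor products, but $\HH$ is not a Hopf operad under~$\Ass$.
Part~(ii) assumes neither a counit nor compatibility with the shuffle map.

The recursion behind our existence results goes back to Gugenheim--Munkholm \cite[Thm.~4.1]{GM}.
We apply it to the Eilenberg--Zilber contraction for bar constructions,
where a weight grading makes it converge without any connectivity assumption.
The shuffle map has previously been used to relate products on~$\bB A$
to strongly homotopy commutative structures, see \cite{Kadeishvili} and~\cite{Franz:shc}.
Constructing an operad action by coalgebra maps arity by arity, with the unit as a boundary condition,
follows Fresse's treatment of $E_\infty$-algebras~\cite{Fresse}.
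An $A_\infty$-structure on a different complex, the two-sided bar construction
of homotopy Gerstenhaber algebras, appears in~\cite{Franz:EM}.
The model for Theorem~\ref{thm:sharp}\,(ii) is the result of Markl--Shnider~\cite[Sec.~6]{MS}
that the $A_\infty$-operad has no coassociative diagonal.
Our proof uses the calculus of paths on a finite set due to Dimakis and M\"uller-Hoissen~\cite{DMH}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:construction} constructs a compatible structure.
Its uniqueness and Theorem~\ref{thm:ainfty} are proved in Section~\ref{sec:homotopy}.
We pass to operads and complete the proof of Theorem~\ref{thm:tensor} in Section~\ref{sec:operad}.
The two obstructions occupy Section~\ref{sec:sharp}.

\section{Notation}
\label{sec:notation}

Our conventions are those of~\cite{Franz}. Differentials have degree~$+1$, the Koszul sign rule is in force,
and $d(f)=df-(-1)^{|f|}fd$ for a map~$f$.
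Units are denoted by~$\iota$, augmentations and counits by~$\epsilon$, and $\bar A=\ker\epsilon$.
For a dg~coalgebra~$Y$, the complex $\Hom(Y,A)$ is a dg~algebra with product
$f\cup g=\mu(f\otimes g)\Delta$ and unit~$1=\iota\epsilon$.

We call $Y$ \emph{weighted} if it has an additional grading $Y=\bigoplus_{w\ge0}Y_w$
that is preserved by coproduct and counit and not increased by the differential.
By a \emph{twisting cochain} on such a coalgebra we mean a map $t\colon Y\to\bar A$ of degree~$1$
that vanishes on~$Y_0$ and satisfies $d(t)=t\cup t$.
Let $\alpha\colon\bB A\to\bar A$ be the canonical twisting cochain.
Then $f\mapsto\alpha f$ is a bijection from the dg~coalgebra maps $f\colon Y\to\bB A$
with $f(y)=\epsilon(y)\Bone$ for~$y\in Y_0$ to the twisting cochains on~$Y$.
The usual formula for the inverse applies because $t^{\otimes k}\Delta^{(k)}$ vanishes on~$Y_w$ for~$k>w$.

Given augmented dg~algebras $A_1,\dots,A_r$, we set
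\begin{equation}
  A=A_1\otimes\dots\otimes A_r,\qquad
  C=\bB A_1\otimes\dots\otimes\bB A_r,\qquad
  D=\bB A.
\end{equation}
We give the summands of $A_i=R\oplus\bar A_i$ the weights $0$ and~$1$ and add weights in tensor products.
Then $C$ and~$D$ are weighted dg~coalgebras whose weight~$0$ part is~$R\Bone$.
For example, if $r=2$, $a'\in\bar A_1$ and~$a''\in\bar A_2$,
then both $[a'\otimes a'']$ and $[1\otimes a''\,|\,a'\otimes1]$ have weight~$2$.

The shuffle map $\nabla\colon C\to D$ is a morphism of dg~coalgebras.
It is associative and commutes with permutations of the factors.
Moreover, there are a natural chain map $p\colon D\to C$ and a natural map $h\colon D\to D$ of degree~$-1$ such that
\begin{equation}
  \label{eq:EZ}
  p\nabla=1,\qquad d(h)=1-\nabla p,\qquad ph=0,\qquad h\nabla=0.
\end{equation}
For~$r=2$ this is the Eilenberg--Zilber contraction
\cite[Thm.~2.1a]{EM} (see also \cite[Sec.~3]{Franz:EZ}),
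applied to the simplicial complexes of modules $[n]\mapsto A_i^{\otimes n}$,
whose normalized total complexes are the bar constructions.
Here $p$ is the Alexander--Whitney map, and all three maps are integral linear combinations
of tensor products of simplicial operators. For~$r>2$ one composes such contractions.

Simplicial operators insert units, multiply adjacent entries or apply the augmentation.
Hence $h$ does not increase weights. The maps $\nabla$ and~$p$ preserve them
since $\nabla$ only inserts units and $p$ only applies augmentations.

We identify $C$ with its image in~$D$. Writing $C_+$ for the part of positive weight and $N=\ker p$,
we get a decomposition into weight-graded subcomplexes
\begin{equation}
  \label{eq:split}
  D=R\Bone\oplus C_+\oplus N.
\end{equation}
It induces a decomposition $D^{\otimes n}=X_n\oplus K_n$, where
\begin{equation}
  X_n=C^{\otimes n}+\sum_{j=1}^n D^{\otimes(j-1)}\otimes\Bone\otimes D^{\otimes(n-j)}
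\end{equation}
is a dg~subcoalgebra, and $K_n$ is the sum of those tensor products of $C_+$ and~$N$
that contain $N$ at least once. Let $\rho_n$ be the projection onto~$X_n$.
Define $h_n$ to be~$0$ on~$X_n$ and
$\sum_{j}(\nabla p)^{\otimes(j-1)}\otimes h\otimes1^{\otimes(n-j)}$ on~$K_n$.
By~\eqref{eq:EZ} we have $h_n(K_n)\subset K_n$ and
\begin{equation}
  \label{eq:hn}
  d(h_n)=1-\rho_n.
\end{equation}

\section{Construction of the twisting cochain}
\label{sec:construction}

We need the Gugenheim--Munkholm recursion in the following relative form.

\begin{lemma}
  \label{lem:extend}
  Let $Y$ be a weighted dg~coalgebra and $X\supset Y_0$ a weighted dg~subcoalgebra
  that is a direct summand as a graded module.
  Let $s\colon Y\to Y$ be a map of degree~$-1$ that vanishes on~$X$ and does not increase weights,
  and assume that $\rho=1-d(s)$ takes values in~$X$.
  Then any twisting cochain $t\colon X\to\bar A$ extends to a twisting cochain~$\hat t$ on~$Y$, given recursively by
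  \begin{equation}
    \label{eq:recursion}
    \hat t=t\rho+(\hat t\cup\hat t\,)\,s.
  \end{equation}
\end{lemma}

\begin{proof}
  On~$X$ we have $s=0$ and~$\rho=1$, so that \eqref{eq:recursion} reads $\hat t=t$ there.
  In particular, $\hat t$ vanishes on~$Y_0$. The values of $\hat t\cup\hat t$ in weights~$\le w$
  therefore depend only on those of~$\hat t$ in weights~$<w$, and \eqref{eq:recursion} has a unique solution.

  Set $\Omega=d(\hat t\,)-\hat t\cup\hat t$. Since $\rho$ is a chain map with values in~$X$, we have
  \[
    d(\hat t\,)=(\hat t\cup\hat t\,)\rho+d(\hat t\cup\hat t\,)s+(\hat t\cup\hat t\,)(1-\rho).
  \]
  Hence
  \[
    \Omega=d(\hat t\cup\hat t\,)s=(\Omega\cup\hat t-\hat t\cup\Omega)\,s.
  \]
  In weight~$w$ the right-hand side involves $\Omega$ in smaller weights only. By induction, $\Omega=0$.
\end{proof}

Now let $A_1,\dots,A_r$ be Hirsch algebras.
The componentwise product $C\otimes C\to C$ is a morphism of dg~coalgebras with unit~$\Bone$.
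Together with the canonical maps $D\otimes\Bone\to D$ and $\Bone\otimes D\to D$
it defines a morphism of dg~coalgebras $X_2\to D$. Let $t\colon X_2\to\bar A$ be its twisting cochain.
A compatible Hirsch structure on~$A$ is exactly an extension of~$t$ to a twisting cochain on~$D\otimes D$.
Lemma~\ref{lem:extend} and~\eqref{eq:hn} give the following.

\begin{proposition}
  \label{prop:exist}
  The recursion
  \begin{equation}
    \label{eq:E}
    E=t\rho_2+(E\cup E)\,h_2
  \end{equation}
  defines a compatible Hirsch structure on~$A$, natural in~$A_1,\dots,A_r$.
\end{proposition}

\begin{example}
  Let $A=A'\otimes A''$, and let $a=a'\otimes a''$ and $b=b'\otimes b''$ lie in~$\bar A'\otimes\bar A''$.
  We regard $A'$ and~$A''$ as subalgebras of~$A$ and suppress signs.
  The Eilenberg--Mac\,Lane homotopy satisfies $h[a]=[a''|a']$. In weight~$3$ the recursion gives
  \[
    E([a'],[b])=E'([a'],[b'])\otimes b'',\qquad
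    E([a''],[b])=b'\otimes E''([a''],[b'']),
  \]
  and in weight~$4$ it gives
  \begin{align*}
    E([a],[b])&=a''E([a'],[b])+E([a''],[b])\,a'\\
    &=E'([a'],[b'])\otimes a''b''+b'a'\otimes E''([a''],[b'']).
  \end{align*}
  This is the first formula of~\cite[Example~3.1]{Franz} with the roles of the factors interchanged.
  In Section~\ref{sec:operad} we will modify $E$ so that it agrees with Franz's structure for level~$3$ factors.
\end{example}

\section{Uniqueness and higher associativity}
\label{sec:homotopy}

Two Hirsch structures $E$ and~$F$ on~$A$ are \emph{homotopic} if there is a map
$u=1+v\colon D\otimes D\to A$ of degree~$0$ such that
\begin{equation}
  \label{eq:homotopy}
  d(u)=E\cup u-u\cup F,
\end{equation}
where $v$ takes values in~$\bar A$ and vanishes on $D\otimes\Bone+\Bone\otimes D$.
This is the usual notion of homotopy for twisting cochains \cite{Munkholm}, taken relative to the unit.

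Let $\Gamma$ be the set of all $u=1+v$ where $v\colon D\otimes D\to\bar A$ has degree~$0$ and vanishes on~$X_2$.
It is a group under the cup product because the series $\sum_k(-v)^{\cup k}$ is finite in each weight.

\begin{proposition}
  \label{prop:unique}
  The formula $E\cdot u=u^{-1}\cup(E\cup u-d(u))$ defines a transitive action of~$\Gamma$
  on the set of compatible Hirsch structures on~$A$. In particular, any two of them are homotopic.
\end{proposition}

\begin{proof}
  The formula is the gauge action on the solutions of $d(E)=E\cup E$.
  It preserves compatibility because restriction to~$X_2$ is a morphism of dg~algebras sending $u$ to~$1$.

  Let $E$ and~$F$ be compatible. By induction on the weight, the equations
  \begin{equation}
    \label{eq:u}
    u=1+g\,h_2,\qquad g=u\cup F-E\cup u
  \end{equation}
  determine an element~$u\in\Gamma$. On~$X_2$ we have $u=1$ and~$E=F$, hence $g\rho_2=0$.
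  By~\eqref{eq:hn} this implies $d(u)=d(g)h_2-g$. For $\Theta=d(u)+g$ we therefore get
  \[
    \Theta=d(g)\,h_2=(\Theta\cup F+E\cup\Theta)\,h_2,
  \]
  using that $E$ and~$F$ are twisting cochains. As before, $\Theta=0$ by induction on the weight.
  This is~\eqref{eq:homotopy}, which means $F=E\cdot u$.
\end{proof}

We turn to Theorem~\ref{thm:ainfty} and recall the \emph{cubical Stasheff operad}~$\WW$.
It is the reduced Boardman--Vogt construction on the non-symmetric operad of unital associative algebras,
see \cite{BV},~\cite[Sec.~2]{Fresse} and~\cite{MS}.
Let $I$ be the dg~coalgebra with group-like basis elements $\bar0$,~$\bar1$
and a further basis element~$\gamma$ of degree~$-1$ such that
$d\gamma=\bar1-\bar0$ and $\Delta\gamma=\bar0\otimes\gamma+\gamma\otimes\bar1$.
For~$n\ge2$, the dg~coalgebra~$\WW(n)$ is spanned by the planar rooted trees with $n$~leaves,
at least two inputs at each vertex and inner edges labelled by~$I$. Edges labelled~$\bar0$ are contracted.
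Composition is grafting, with the label~$\bar1$ on the new edge.

One also sets $\WW(1)=R$ and~$\WW(0)=R\,{*}$. Composition with~$*$ removes a leaf.
If this creates a vertex with a single input, then its two edges are merged.
For two inner edges the labels are multiplied according to the rules
$\bar0x=x\bar0=x$, $\bar1x=x\bar1=\epsilon(x)\bar1$ and~$\gamma\gamma=0$.
If an inner edge becomes an outer one, then $\epsilon$ is applied to its label.
We use the following standard properties.
\begin{enumerate}
\item[(W1)] $\WW$ is an operad in dg~coalgebras. Through its counits it acts on any unital associative dg~algebra.
\item[(W2)] As a graded operad, the part of positive arity is free on the modules~$M(n)$, $n\ge2$,
  spanned by the trees having only $\gamma$ as a label.
  One has $\WW(n)=\partial\WW(n)\oplus M(n)$, where the dg~subcoalgebra $\partial\WW(n)$
  is spanned by the composites $x\circ_iy$ with $x$ and~$y$ of arity at least~$2$.
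\item[(W3)] $\WW(n)$ is the chain complex of the cubical subdivision of the associahedron of dimension~$n-2$.
  The suitably oriented fundamental chains~$m_n$ satisfy Stasheff's $A_\infty$-identities.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ainfty}]
  By assumption $C$ is a dg~bialgebra, so $\WW$ acts on it by morphisms of dg~coalgebras.
  We extend this action to~$D$ by constructing morphisms of dg~coalgebras
  $\theta_n\colon\WW(n)\otimes D^{\otimes n}\to D$.
  For $n=0$,~$1$,~$2$ we take the element~$\Bone$, the identity and the given product.

  Let $n\ge3$. Assume that the maps~$\theta_m$ with~$m<n$ extend the action on~$C$ and satisfy
  \begin{equation}
    \label{eq:action}
    \theta(x\circ_iy)=\theta(x)\circ_i\theta(y)
  \end{equation}
  whenever $x$,~$y$ and~$x\circ_iy$ have arity less than~$n$.
  We make $Y=\WW(n)\otimes D^{\otimes n}$ weighted by placing $\WW(n)$ in weight~$0$,
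  and we prescribe $\theta_n$ on the following subcoalgebras.
  \begin{enumerate}
  \item[(a)] On $\partial\WW(n)\otimes D^{\otimes n}$ we use~\eqref{eq:action}. This is well-defined by~(W2).
    It is a morphism of dg~coalgebras because this holds after precomposition
    with each of the jointly surjective coalgebra maps~$\circ_i\otimes1$.
  \item[(b)] On $\WW(n)\otimes C^{\otimes n}$ we use the action on~$C$.
  \item[(c$_j$)] If the $j$-th argument is~$\Bone$, then $x\in\WW(n)$ acts
    by applying $\theta_{n-1}(x\circ_j*)$ to the other arguments.
  \end{enumerate}
  These prescriptions agree on overlaps.
  For (b) and any other one this holds because the lower~$\theta_m$ extend an action on~$C$.
  For (c$_j$) and~(c$_k$), both equal $\theta_{n-2}$ applied to the element obtained
  by inserting~$*$ at both places.
  For (a) and~(c$_j$), note that $(x\circ_iy)\circ_j*$ has the form
  $(x\circ_{j'}*)\circ_{i'}y$ or $x\circ_i(y\circ_{j'}*)$.
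  All compositions in these two expressions are covered by the induction hypothesis.

  Each of the subcoalgebras is a sum of summands in the decomposition of~$Y$ given by (W2) and~\eqref{eq:split}.
  The prescriptions therefore glue to a morphism of dg~coalgebras on
  \[
    X=\partial\WW(n)\otimes D^{\otimes n}+\WW(n)\otimes X_n.
  \]
  By~(b), it sends $y\in Y_0$ to~$\epsilon(y)\Bone$.
  We have $Y=X\oplus(M(n)\otimes K_n)$, and $Y/X$ is the tensor product of the complexes
  $\WW(n)/\partial\WW(n)$ and~$K_n$. Let $s$ be~$0$ on~$X$ and $1\otimes h_n$ on~$M(n)\otimes K_n$.
  Then $d(s)$ induces the identity on~$Y/X$, so Lemma~\ref{lem:extend} extends our morphism to~$Y$.
  By (a) and~(c$_j$), the identity~\eqref{eq:action} now holds up to arity~$n$. This completes the induction.

  By~(W3), the operations~$\theta(m_n)$ form an $A_\infty$-structure on~$D$.
  For~$n\ge3$ we have $m_n\circ_j*=0$ and~$\epsilon(m_n)=0$ for degree reasons.
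  Hence $\Bone$ is a strict unit, and the inclusion of the dg~algebra~$C$ is a strict morphism.
\end{proof}

No choices were made, so the $A_\infty$-structure is natural whenever the compatible Hirsch structure is.

\section{Operadic reformulation}
\label{sec:operad}

The augmentation ideal of a Hirsch algebra is an algebra over a dg~operad~$\bar\HH$, and conversely.
As a graded operad, $\bar\HH$ is generated by a product~$\mu$ and the operations~$E_{kl}$
of degree~$1-k-l$, subject only to the associativity of~$\mu$.
The twisting cochain condition becomes
\begin{multline}
  \label{eq:dE}
  d(E_{kl})(a_1,\dots,a_k;b_1,\dots,b_l)\\
  =\sum_i\pm E_{k-1,l}(\dots,a_ia_{i+1},\dots;\dots)
  +\sum_j\pm E_{k,l-1}(\dots;\dots,b_jb_{j+1},\dots)\\
  +\sum_{i,j}\pm E_{ij}(a_1,\dots,a_i;b_1,\dots,b_j)\,E_{k-i,l-j}(a_{i+1},\dots;b_{j+1},\dots).
\end{multline}
Here $E_{10}$ and~$E_{01}$ are the identity, and all other $E_{i0}$ and~$E_{0j}$ vanish.
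The operads $\bar\HH_3$ and~$\bar\GG$ are quotients of~$\bar\HH$.

Let $\QQ$ be one of $\HH$,~$\HH_3$ and~$\GG$. It arises from~$\bar\QQ$ by adjoining the unit and the augmentation,
with $E_{kl}$ vanishing if some argument is~$1$ (for $k,l\ge1$).
Splitting each argument according to $A=R\oplus\bar A$ gives
\begin{equation}
  \QQ(n)=\bigoplus_{S\subset\{1,\dots,n\}}\bar\QQ(S),
\end{equation}
where the summand for~$S=\emptyset$ is~$R$. We note two consequences.
First, an element of $\QQ(n)\otimes\QQ(n)$ is determined by its action on tensor products $A'\otimes A''$.
Indeed, one can take $\bar A'$ and~$\bar A''$ to be free $\bar\QQ$-algebras on $n$~cocycles
and insert generators and units.
Second, the kernel of the projection $\QQ(n)\to\bar\QQ(n)$, $n\ge1$, is spanned by the elements~$x\circ_i\epsilon$.
A morphism $\HH\to\QQ\otimes\QQ$ under~$\Ass$ sends $\epsilon$ to~$\epsilon\otimes\epsilon$.
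It therefore descends to a morphism
\begin{equation}
  \label{eq:reduced}
  \bar\HH\to\bar\QQ\otimes\bar\QQ,\qquad \mu\mapsto\mu\otimes\mu,
\end{equation}
which describes the operations on~$\bar A'\otimes\bar A''$.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
  Consider families of maps $D\otimes D\to A=A'\otimes A''$, defined for all pairs of $\QQ$-algebras.
  We call such a family \emph{$\QQ$-operadic} if, up to desuspension, its restriction to words of lengths $k$ and~$l$
  is given by an element of $\QQ(k+l)\otimes\QQ(k+l)$ for all $k$ and~$l$.
  These families are closed under sums, cup products and the differential.
  They are also closed under precomposition with $\rho_2$ and~$h_2$,
  since these maps are built from $\mu$,~$\iota$ and~$\epsilon$, acting on the two factors separately.
  The family~$t\rho_2$ is operadic by the definition of~$t$.
  A pair of words of lengths $k$ and~$l$ has weight at most~$2(k+l)$.
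  Hence each component of a map defined by \eqref{eq:E} or~\eqref{eq:u}, or of the inverse of an element of~$\Gamma$,
  is obtained after a number of steps that depends only on $k$ and~$l$.

  In particular, the structure~$E$ from Proposition~\ref{prop:exist} is $\HH$-operadic.
  Franz's structure~$F$ is compatible and $\HH_3$-operadic \cite[Thms.~1.1,~5.1]{Franz}.
  For level~$3$ factors, \eqref{eq:u} thus gives an $\HH_3$-operadic $u=1+v\in\Gamma$ with $E\cdot u=F$.
  Lift the components of~$v$ along the surjection $\HH\otimes\HH\to\HH_3\otimes\HH_3$
  to get an $\HH$-operadic family~$v'$, and set
  \[
    \tilde u=1+(\mathrm{id}_A-\iota\epsilon)\,v'\,(\mathrm{id}-\rho_2).
  \]
  Then $\tilde u\in\Gamma$ for all Hirsch algebras, and $\tilde u=u$ for those of level~$3$.
  By Proposition~\ref{prop:unique}, $E\cdot\tilde u$ is a compatible Hirsch structure.
  It is $\HH$-operadic and equals~$F$ for level~$3$ factors.
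  Its components satisfy the relations of~$\HH$ on all tensor products, hence in~$\HH\otimes\HH$.
  This gives the morphism of operads.

  Uniqueness up to homotopy is Proposition~\ref{prop:unique}.
  Because the shuffle map is associative and commutative, iterating the construction
  with any bracketing and any order of the factors yields a compatible structure on~$A_1\otimes\dots\otimes A_r$.
  All these structures are therefore homotopic.
\end{proof}

\section{Obstructions to strictness}
\label{sec:sharp}

In this section we write elements of operads as multilinear expressions in the letters $a$,~$b$,~$c$,~$d$,
and we denote differentials by~$\partial$. Elements of degree~$-m$ are said to have \emph{dimension}~$m$,
which we indicate by a subscript. For $E_{11}(a;b)$ we write $E_{11}(a,b)$.

\subsection{Associativity of the product}

The bracket $z(a,b)=E_{11}(a,b)+E_{11}(b,a)$ is a cycle in~$\bar\HH(2)$.
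By~\eqref{eq:dE} for $E_{12}$ and~$E_{21}$, it induces a derivation in each variable on the cohomology of a Hirsch algebra.
Up to sign, $[z(a,b)]$ is the commutator of $[a]$ and~$[b]$ in the bar construction.
In an associative Hirsch algebra, $z$ therefore satisfies the Jacobi identity.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(i)]
  Suppose that there is such a morphism, and consider the image of~$z$ under~\eqref{eq:reduced}.
  By symmetry, its component in $\bar\GG(2)_0\otimes\bar\GG(2)_1$ has the form
  \[
    \xi(a,b)\otimes E_{11}(a,b)+\xi(b,a)\otimes E_{11}(b,a),
    \qquad \xi(a,b)=\lambda\,ab+\nu\,ba,
  \]
  with $\lambda,\nu\in R$.

  We claim that $\lambda+\nu=1$. Let $\bar A'=Rq$ be spanned by an idempotent~$q$ of degree~$0$, with all~$E_{kl}=0$.
  Let $\bar A''$ be the free $\bar\GG$-algebra on two cocycles $a$ and~$b$ of degree~$0$. Then
  \[
    z(q\otimes a,q\otimes b)=(\lambda+\nu)\,q\otimes z(a,b).
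  \]
  On the other hand, compatibility gives $z(1\otimes a,1\otimes b)=1\otimes z(a,b)$,
  and derivations annihilate the central idempotent~$q\otimes1$.
  So $z(q\otimes a,q\otimes b)$ is cohomologous to $q\otimes z(a,b)$.
  The class of the latter spans a free module since $\bar\GG(2)_2=0$. The claim follows.

  The component in $\bar\GG(3)_0\otimes\bar\GG(3)_2$ of the Jacobi identity reads
  \begin{multline}
    \label{eq:jacobi}
    \sum\Bigl(\pm\,\xi(\xi(a,b),c)\otimes E_{11}(E_{11}(a,b),c)\\
    \pm\xi(a,\xi(b,c))\otimes E_{11}(a,E_{11}(b,c))\Bigr)=0,
  \end{multline}
  where the sum is over the six orderings of the letters.
  The module $\bar\GG(3)_2$ is the quotient of~$\bar\HH(3)_2$ by the relations $E_{21}=0$ and
  \[
    E_{11}(E_{11}(a,b),c)=\pm E_{11}(a,E_{11}(b,c))\pm E_{12}(a;b,c)\pm E_{12}(a;c,b).
  \]
  Hence the permutations of $E_{12}(a;b,c)$ and $E_{11}(a,E_{11}(b,c))$ form a basis.
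  The coefficient of $E_{12}(a;b,c)$ in~\eqref{eq:jacobi} is $\pm\xi(\xi(a,b),c)\pm\xi(\xi(a,c),b)$.
  It contains $abc$ with coefficient~$\pm\lambda^2$ and $cba$ with coefficient~$\pm\nu^2$.
  Thus $\lambda^2=\nu^2=0$, and $1=(\lambda+\nu)^3=0$, a contradiction.
\end{proof}

\subsection{Coassociativity of the diagonal}

Assume that Theorem~\ref{thm:sharp}\,(ii) is false.
We pass to~\eqref{eq:reduced} and reduce modulo a maximal ideal of~$R$.
This gives a coassociative morphism $\Delta\colon P\to P\otimes P$ with $\Delta\mu=\mu\otimes\mu$,
where $P$ is the operad~$\bar\HH$ over a field~$\kk$.
We will describe $\Delta$ in dimensions up to~$2$ and then exhibit a cocycle on~$P(4)$ that contradicts~\eqref{eq:dE}.

Each $P(n)$ is a finite-dimensional dg~coalgebra, possibly without counit, and $P(n)_m=0$ for~$m\ge n$.
The \emph{words}, that is, the orderings of the $n$~letters, form a basis of~$P(n)_0$ consisting of group-like elements.
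We make the dual~$P(n)^*$ a dg~algebra by transposing $\partial$ and~$\Delta$ without signs.
The basis elements~$\pi_w$ dual to the words are orthogonal idempotents, and their sum~$\pi$ is a cocycle.
For words $u\ne v$ set
\[
  \pth{u,v}=\pi_u\,\partial\pi_v=-(\partial\pi_u)\,\pi_v\in\pi_uP(n)^*\pi_v.
\]
Also set $\pth{u,u}=0$ and $\pth{w_0,\dots,w_m}=\pth{w_0,w_1}\cdots\pth{w_{m-1},w_m}$.
From $\pi\pi_v=\pi_v$ and $\partial\pi=0$ we get $\partial\pi_v=\sum_w(\pth{w,v}-\pth{v,w})$.
The Leibniz rule then gives
\begin{equation}
  \label{eq:path}
  \partial\pth{w_0,\dots,w_m}=\sum_{i=0}^{m+1}(-1)^i\sum_w\pth{w_0,\dots,w_{i-1},w,w_i,\dots,w_m}.
\end{equation}
The maps $(\pi_u\otimes1\otimes\pi_v)\Delta^{(3)}$ are mutually orthogonal projections of~$P(n)$.
We write $P^{u,v}$ for their images. The functional $\pth{u,\dots,v}$ factors through the projection onto~$P^{u,v}$.

A \emph{cut} of a word with $n$~letters is a triple $0\le i<j<k\le n$, written~$ijk$.
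It acts by exchanging the block of letters in positions $i+1,\dots,j$ with the block in positions $j+1,\dots,k$.
For example, the cut~$023$ turns $abcd$ into~$cabd$.
Two words are \emph{neighbours} if a cut turns one into the other.
This relation is symmetric, and the cut is determined by the ordered pair of words.

\begin{lemma}
  \label{lem:dim1}
  The module $P(2)_1$ has a basis $e(a,b)$,~$e(b,a)$ such that
  \[
    \partial e(a,b)=ba-ab,\qquad \Delta e(a,b)=ab\otimes e(a,b)+e(a,b)\otimes ba.
  \]
  The module $P(n)_1$ has a basis of elements $[u,v]\in P^{u,v}$, indexed by the ordered pairs of neighbours
  and dual to the functionals~$\pth{u,v}$. If $u\ne v$ are not neighbours, then
  \begin{equation}
    \label{eq:nonedge}
    \pth{u,v}=0\qquad\text{and}\qquad\sum_w\pth{u,w,v}=0.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\partial\pi_{ab}\ne0$, one of $\pth{ab,ba}$ and~$\pth{ba,ab}$ is non-zero, and by symmetry both are.
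  Multiplication by the idempotents shows that they are independent.
  They thus form a basis of the two-dimensional space~$P(2)_1^*$. The dual basis has the stated properties.

  We may now use $e$ instead of~$E_{11}$ as a generator of~$P$.
  So the expressions $w_1\,e(x,y)\,w_2$ form a basis of~$P(n)_1$, where $w_1xyw_2$ is a word and the blocks $x$ and~$y$ are non-empty.
  Denote this element by $[u,v]$ with $u=w_1xyw_2$ and $v=w_1yxw_2$.
  Then $\partial[u,v]=v-u$ and $\Delta[u,v]=u\otimes[u,v]+[u,v]\otimes v$.
  This gives the duality and the first part of~\eqref{eq:nonedge}.
  The second part follows by expanding $\pi_u(\partial\pth{u,v})\pi_v=0$ with~\eqref{eq:path}.
\end{proof}

In particular, for~$x$ of dimension~$2$ the value $\pth{u,w,v}(x)$ is the coefficient of $[u,w]\otimes[w,v]$ in~$\Delta x$.

\begin{lemma}
  \label{lem:arity3}
  After possibly replacing $\Delta$ by its opposite, $P(3)_2$ has a basis consisting of the permutations of
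  \[
    e(e(a,b),c),\qquad e(a,e(b,c)),\qquad T(a,b,c),\qquad U(a,b,c),
  \]
  where $T$ and~$U$ have the following properties.
  \begin{enumerate}
  \item[(a)] $\pth{abc,bac,bca}(T)=1$, and all other $\pth{u,w,v}$ vanish on~$T$.
  \item[(b)] If $\pth{u,w,v}(U)\ne0$, then $(u,w,v)=(abc,acb,cab)$ or $(u,v)=(abc,cba)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $x\in P_2^{abc,v}$ write $x_w=\pth{abc,w,v}(x)$. By~\eqref{eq:path},
  \begin{equation}
    \label{eq:dx}
    \partial x=\sum_wx_w\bigl([abc,w]+[w,v]-[abc,v]\bigr),
  \end{equation}
  where $w$ runs through the common neighbours of $abc$ and~$v$, and the last term is omitted for $v=abc$ and~$v=cba$.
  The neighbours of~$abc$ are $bac$, $acb$, $bca$ and~$cab$.

  Substituting the unit for a letter defines a chain map $P(n)\to P(n-1)$, which we call \emph{deleting} that letter.
  It sends $[u,v]$ to the basis element given by the shortened words, or to~$0$ if these are equal.
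  Since $P(2)_2=0$, deleting any letter annihilates~\eqref{eq:dx}.
  Hence for each pair of letters we have $\sum x_w=0$, summed over those~$w$
  for which the order of this pair changes in both steps of $abc\to w\to v$.

  Define $\psi\colon P(3)_2\to\kk^2$ as follows. The first entry of~$\psi(x)$ is the sum
  of the coefficients in~$\partial x$ of the permutations of~$e(a,bc)$, and the second one is the analogous sum for~$e(ab,c)$.
  The observation just made, together with \eqref{eq:nonedge} and~\eqref{eq:dx}, gives the following table for~$x\in P_2^{abc,v}$.
  \[
    \begin{array}{c|c|c|c}
      v & \text{possible }w & \text{constraint} & \psi(x)\\ \hline
      abc & \text{all four} & x_{bca}+x_{cab}=0 & 0\\
      bac & acb,\ bca & x_{acb}=x_{bca}=0 & 0\\
      acb & bac,\ cab & x_{bac}=x_{cab}=0 & 0\\
      bca & bac,\ cab & x_{cab}=0 & (-x_{bac},0)\\
      cab & acb,\ bca & x_{bca}=0 & (0,-x_{acb})\\
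      cba & \text{all four} & \sum_wx_w=0 & (x_{acb}+x_{bca})\,(1,-1)
    \end{array}
  \]

  Write $E_{11}(a,b)=\lambda\,e(a,b)+\nu\,e(b,a)$. Then $\lambda^2\ne\nu^2$ because $E_{11}(a,b)$ and $E_{11}(b,a)$ form a basis.
  By~\eqref{eq:dE} we have $\psi(E_{12})=\pm(\lambda,\nu)$ and $\psi(E_{21})=\pm(\nu,\lambda)$, so $\psi$ is surjective.
  The sum of all projections onto the spaces~$P^{u,v}$ is a chain map and equal to the identity in dimension~$1$,
  so it does not change the value of~$\psi$. Neither do permutations of the letters.
  It follows that $\psi$ is non-zero on at least two of the three spaces
  \[
    P_2^{abc,bca},\qquad P_2^{abc,cab},\qquad P_2^{abc,cba}.
  \]
  In particular, $\pth{abc,bac,bca}\ne0$ or $\pth{abc,acb,cab}\ne0$.
  Passing to the opposite diagonal replaces $\pth{u,w,v}$ by $\pm\pth{v,w,u}$,
  which interchanges these two functionals up to sign and relabelling.
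  We may thus assume that the first one is non-zero.

  Choose $T$ in the first space with $\pth{abc,bac,bca}(T)=1$, and $U$ in one of the other two with $\psi(U)\ne0$.
  The table gives (a) and~(b).
  The two composites $e(e(a,b),c)$ and $e(a,e(b,c))$ are independent elements of~$P^{abc,cba}$,
  and the Leibniz rule shows that $\psi$ vanishes on them.
  Because the sum of the~$P^{u,v}$ is direct, our $24$~elements are independent.
  They form a basis since $P(3)_2$ is spanned by the permutations of the two composites, $E_{12}$ and~$E_{21}$.
\end{proof}

We turn to arity~$4$. By Lemma~\ref{lem:arity3}, the module $P(4)_2$ is spanned by the composites of one~$\mu$
with one~$T$, with one~$U$ or with two copies of~$e$. We call these elements \emph{cells}.
Their diagonals are obtained by substitution since $\Delta$ is a morphism of operads.

Two cuts of a word are \emph{independent} if the letters moved by one are disjoint from those moved by the other,
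or if all letters moved by one of them lie in a single block of the other.
Suppose that $\pth{u,w,v}$ is non-zero on a cell, and consider the cuts of~$w$ leading to~$u$ and to~$v$, in this order.
\begin{itemize}
\item For a cell with two copies of~$e$, the sequence $u\to w\to v$ performs the two exchanges in one of the two possible orders.
  The cuts are independent.
\item For a cell containing~$T$, the cuts have the form $ijk$ and~$jkl$.
\item For a cell containing~$U$, they have the form $jkl$ and~$ijk$, or they are independent.
\end{itemize}
These three patterns of cuts are mutually exclusive. A cell containing~$T$ has the form $w_1T(x,y,z)w_2$
for blocks $x$,~$y$,~$z$ and possibly empty blocks $w_1$,~$w_2$. We conclude that its \emph{dual functional}
\begin{equation}
  \label{eq:dual}
  \pth{w_1xyzw_2,\;w_1yxzw_2,\;w_1yzxw_2}
\end{equation}
is~$1$ on this cell and $0$ on all others.
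We also conclude that $\pth{u,w,v}=0$ unless the two cuts of~$w$ follow one of the three patterns.
In that case we call them \emph{partners}. We need the following complete lists.
\begin{equation}
  \label{eq:partners}
  \begin{array}{c|c}
    \text{cut} & \text{partners}\\ \hline
    023 & 012,\ 034,\ 234\\
    013 & 123,\ 034,\ 134\\
    134 & 123,\ 014,\ 013\\
    124 & 234,\ 014,\ 012
  \end{array}
\end{equation}
Note also that $234$ and~$034$ are not partners, nor are $012$ and~$014$.

\begin{lemma}
  \label{lem:cocycle}
  The sum~$\phi$ of the dual functionals of $T(ab,c,d)$ and~$T(ba,c,d)$ is a cocycle.
\end{lemma}

\begin{proof}
  The first summand is $\phi_0=\pth{abcd,cabd,cdab}$. We go through the four sums in~\eqref{eq:path},
  using that $\pth{w_0,w_1,w_2,w_3}$ vanishes if $\pth{w_0,w_1,w_2}$ or $\pth{w_1,w_2,w_3}$ does.

  \emph{The inner sums.}
  The cut from $cabd$ to~$cdab$ is~$134$. By~\eqref{eq:partners},
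  $\pth{abcd,w,cabd,cdab}$ can be non-zero only for $w=cbad$ or~$w=abdc$.
  The first word is not a neighbour of~$abcd$, and at the second one the cuts are $234$ and~$034$.
  Similarly, the cut from $cabd$ to~$abcd$ is~$013$,
  so that $\pth{abcd,cabd,w,cdab}$ can be non-zero only for $w=cbad$ or~$w=dcab$.
  The first word is not a neighbour of~$cdab$, and at the second one the cuts are $014$ and~$012$.
  Both inner sums therefore vanish.

  \emph{The last sum.}
  The cut from $cdab$ to~$cabd$ is~$124$, so only $w=cdba$, $dabc$ and~$dcab$ can contribute to
  $\sum_w\pth{abcd,cabd,cdab,w}$. We show that the last two do not.
  Let $\kappa$ be the pull-back of $\pth{bcd,cbd,cdb}$ along the map deleting~$a$.
  It is a cocycle since $P(3)_3=0$. Evaluating it on cells, we see that it is the sum of the dual functionals of
  \begin{gather*}
    T(ab,c,d),\quad T(ba,c,d),\quad T(b,ac,d),\quad T(b,ca,d),\\
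    T(b,c,ad),\quad T(b,c,da),\quad a\,T(b,c,d),\quad T(b,c,d)\,a.
  \end{gather*}
  The final word of each of these functionals contains $c$,~$d$,~$b$ in this order,
  which is not the case for $w=dabc$ or~$w=dcab$.
  Only those of $T(ab,c,d)$ and $a\,T(b,c,d)$ start with~$abcd$. For both values of~$w$ we obtain
  \[
    0=\pi_{abcd}\,(\partial\kappa)\,\pi_w=-\pth{abcd,cabd,cdab,w}-\pth{abcd,acbd,acdb,w}.
  \]
  The second term vanishes because $w$ is not a neighbour of~$acdb$. Hence so does the first.

  \emph{The first sum.}
  The cut from $abcd$ to~$cabd$ is~$023$, so only $w=bacd$, $dabc$ and~$abdc$ can contribute to
  $\sum_w\pth{w,abcd,cabd,cdab}$. Let $\kappa'$ be obtained from~$\kappa$ by interchanging $a$ and~$b$.
  The initial word of each of its terms contains $a$,~$c$,~$d$ in this order, which is not the case for $w=dabc$ or~$w=abdc$.
  Only the dual functionals of $T(ab,c,d)$ and $T(a,c,d)\,b$ end with~$cdab$. For these two values of~$w$ we obtain
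  \[
    0=\pi_w\,(\partial\kappa')\,\pi_{cdab}=\pth{w,abcd,cabd,cdab}+\pth{w,acdb,cadb,cdab}.
  \]
  Again $w$ is not a neighbour of~$acdb$, and both terms vanish.

  So far we have shown
  \begin{equation}
    \label{eq:dphi}
    \partial\phi_0=\pth{bacd,abcd,cabd,cdab}-\pth{abcd,cabd,cdab,cdba}.
  \end{equation}
  We rewrite the last term by applying \eqref{eq:nonedge} twice.
  Since $cabd$ and~$cdba$ are not neighbours, we have $\sum_w\pth{abcd,cabd,w,cdba}=0$.
  The partners of~$013$ leave $w=cdab$, $cbad$ and~$dcab$, and the last word is not a neighbour of~$cdba$.
  Since $abcd$ and~$cbad$ are not neighbours, we have $\sum_w\pth{abcd,w,cbad,cdba}=0$.
  The partners of~$134$ leave $w=cabd$, $bacd$ and~$badc$, and the last word is not a neighbour of~$abcd$. Thus
  \begin{align*}
    \pth{abcd,cabd,cdab,cdba}&=-\pth{abcd,cabd,cbad,cdba}\\
    &=\pth{abcd,bacd,cbad,cdba}.
  \end{align*}
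  Substituting this into~\eqref{eq:dphi} shows that $\partial\phi_0$ changes sign if $a$ and~$b$ are interchanged.
  Hence $\partial\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)]
  Let $x$ be one of the twelve permutations of $E_{12}$ and~$E_{21}$.
  By~\eqref{eq:dE}, the element $x(ab,c,d)$ occurs with coefficient~$\pm1$
  in the boundary of a suitable permutation of $E_{13}$, $E_{22}$ or~$E_{31}$,
  namely the one obtained by replacing the argument~$ab$ by the two arguments $a$,~$b$.
  Every other term of this boundary either has $\mu$ as its outermost operation
  or has the product of a different pair of letters as an argument.
  Such terms are linear combinations of cells other than $T(ab,c,d)$ and $T(ba,c,d)$, so $\phi$ vanishes on them.
  Lemma~\ref{lem:cocycle} now implies $\phi(x(ab,c,d))=0$.

  The same equation holds if $x$ is a composite of two copies of~$e$, by the definition of~$\phi$.
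  It therefore holds for all~$x\in P(3)_2$. But $\phi(T(ab,c,d))=1$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:ainfty} uses the associativity of the factors
only to obtain an action of~$\WW$ on~$C$ by morphisms of dg~coalgebras.
If the factors themselves merely carry such actions, then the diagonal action on~$C$ need not be of this kind,
because $\WW(n)$ is not cocommutative. We leave the following open.

\begin{question}
  Suppose that $\WW$ acts on $\bB A'$ and~$\bB A''$ by morphisms of dg~coalgebras, with unit~$\Bone$.
  Does a compatible product on $\bB(A'\otimes A'')$ always extend to such an action?
\end{question}

\end{document}
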